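\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Cu{\overline C}
\def\Cl{\underline C}
\def\Vu{\overline V}
\def\cT{\mathcal T}
\def\cA{\mathcal A}
\def\one{\mathbf 1}
\DeclareMathOperator{\conv}{conv}

\title{\bf The Convex Hull of the Integrated Minimum-Up/-Down Time and Ramping Polytope for Any Number of Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the polytope of a generator subject to minimum-up/-down times, generation bounds, and ramping limits in both directions. We give an explicit linear description of its convex hull, in the original variables and for every number of periods, whenever the start-up/shut-down ramp rate is at most the minimum output plus the ordinary ramp rate. This is the usual setting for thermal units. Each new inequality bounds an alternating sum of generation amounts and is indexed by a tree of online intervals. We characterize the facets involving generation variables, separate the whole family by one minimum cut, and deduce the convex hull of the formulation without start-up variables. We then determine exactly the parameters for which alternating sums suffice. There is one further range, in which we also describe the convex hull. For all other parameters we construct a non-alternating facet, and on an open set of parameters we construct facets whose coefficient ratios grow exponentially with the horizon.
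\end{abstract}

\section{Introduction}

This paper concerns the feasible schedules of a single generator over $T$ periods. The data are the minimum-up and minimum-down times $L$ and $\ell$, the generation bounds $\Cl$ and $\Cu$, the ramp rate $V$, and the start-up/shut-down ramp rate $\Vu$. In period $t$, the variable $x_t$ is the output, $y_t$ indicates that the unit is online, and $u_t$ (for $t\ge2$) indicates a start-up. We write $[a,b]$ for the set of integers from $a$ to $b$. Following Pan and Guan \cite{PG16}, let $P$ consist of all $(x,y,u)\in\R_+^T\times\{0,1\}^T\times\{0,1\}^{T-1}$ such that
\begin{subequations}
\begin{align}
&\textstyle\sum_{i=t-L+1}^t u_i\le y_t, && t\in[L+1,T],\label{up}\\
&\textstyle y_{t-\ell}+\sum_{i=t-\ell+1}^t u_i\le 1, && t\in[\ell+1,T],\label{down}\\
&y_t-y_{t-1}\le u_t, && t\in[2,T],\label{logic}\\
&\Cl y_t\le x_t\le \Cu y_t, && t\in[1,T],\\
&x_t-x_{t-1}\le Vy_{t-1}+\Vu(1-y_{t-1}), && t\in[2,T],\\
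&x_{t-1}-x_t\le Vy_t+\Vu(1-y_t), && t\in[2,T].
\end{align}
\end{subequations}
We assume $1\le L,\ell\le T-1$, $V>0$, $0\le\Cl\le\Vu\le\Cu$, and $\Cl<\Cu$. It is convenient to measure output above the minimum, so we put
\[
C=\Cu-\Cl,\qquad S=\Vu-\Cl .
\]
The parameters fall into three cases.
\begin{itemize}
\item \textbf{Case 1}: $S\le V$, that is, $\Vu\le\Cl+V$.
\item \textbf{Case 2}: $V<S=C\le4V$.
\item \textbf{Case 3}: $V<S<C$, or $S=C>4V$.
\end{itemize}
Case 1 contains the first three parameter settings of \cite{PG16}. It is the standard setting in unit commitment models of thermal generators \cite{PG17,TPL,EAWM}.

A unit commitment problem contains one copy of $P$ for each generator, so $\conv(P)$ has received much attention. The minimum-up/-down time polytope was described by Lee, Leung and Margot \cite{LLM} and, with start-up variables, by Rajan and Takriti \cite{RT}. Gentile, Morales-Espa\~na and Ramos \cite{GMR} added generation bounds and start-up/shut-down limits. Damc\i-Kurt et al.\ \cite{DKRA} studied the two ramping directions separately. Pan and Guan \cite{PG16} described $\conv(P)$ for $T=2,3$, and for general $T$ they gave families of facets with at most three continuous variables. In \cite{PG17} they gave descriptions for all $T$ when $C=V$, when $C=2V$ and $S=0$, and when ramping is limited in one direction only. Tian, Pan and Li \cite{TPL} obtained the two-period convex hull and several multi-period families for the formulation without $u$; see also Elgersma et al.\ \cite{EAWM}.

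With additional variables, exact formulations of polynomial size are known for all parameters \cite{KOW,GPZ,BFGT}. They yield separation by linear programming, but they do not identify the inequalities in the original space. To our knowledge, no description of $\conv(P)$ in that space was known for general $T$ and general $C/V$, even in Case 1.

Call a vector \emph{alternating} if its entries lie in $\{0,1,-1\}$ and its nonzero entries alternate in sign. Call a facet alternating if its vector of $x$-coefficients is a multiple of such a vector. Our contributions are as follows.
\begin{itemize}
\item[(1)] In Case 1 we describe $\conv(P)$ explicitly for all $T$, $L$, $\ell$, $C$ and $V$ (Theorem~\ref{thm:main}). We also describe its projection onto $(x,y)$ (Corollary~\ref{cor:onebin}).
\item[(2)] In Case 1 we characterize the facets involving $x$, exhibit facets with $T-1$ continuous variables, and solve the separation problem by one minimum cut.
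\item[(3)] We describe $\conv(P)$ in Case 2 (Theorem~\ref{thm:case2}). For $T\ge L+5$, we prove that all facets are alternating if and only if the parameters are in Case 1 or Case 2 (Theorem~\ref{thm:sharp}).
\item[(4)] For every fixed generator with $3V<S\le C-V$, we construct facets whose coefficient ratios are exponential in $T$ (Theorem~\ref{thm:exp}).
\end{itemize}

Several tools are borrowed. The interval-packing argument in Proposition~\ref{prop:cone} is that of Knueven, Ostrowski and Wang \cite{KOW}. Proposition~\ref{prop:chain} is the greedy principle for polymatroids \cite{Edm}, which has also been used to aggregate flexible loads \cite{MLA}. The exchange arguments are of the type used by Hoffman \cite{Hof} for transportation problems. Our trees are the non-crossing alternating trees studied by Ceballos, Padrol and Sarmiento \cite{CPS}. Inequalities indexed by binary trees were used for start-up costs by Brandenberg, Huber and Silbernagl \cite{BHS}.

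Section~\ref{sec:hulls} gives the convex hulls. Section~\ref{sec:facets} treats facets and separation, and Section~\ref{sec:concl} concludes. The three longer proofs are in the appendices.

\section{Convex Hulls}\label{sec:hulls}

\subsection{Runs and Alternating Sums}

The results of this subsection hold for all parameters. Put $p_t=x_t-\Cl y_t$ and $p_0=p_{T+1}=0$. Also put
\[
u_1=y_1,\qquad w_t=y_t-y_{t+1}+u_{t+1}\ \ (t<T),\qquad w_T=y_T .
\]
On $P$, the variables $u_a$ and $w_b$ mark the first and last periods of the online intervals. The map $(y,u)\mapsto(u_1,\dots,u_T,w_1,\dots,w_T)$ is a linear bijection onto the hyperplane $\sum u_a=\sum w_b$. We use $(x,y,u)$, $(p,y,u)$ and $(p,u,w)$ interchangeably.

Define \emph{release times} by $r(1)=1$ and $r(a)=\min\{a+L-1,T\}$ for $a\ge2$. An interval $[a,b]\subseteq[1,T]$ is a \emph{run} if $b\ge r(a)$. The \emph{run graph} is the bipartite graph with $T$ start nodes, $T$ end nodes, and an edge from start $a$ to end $b$ for each run $[a,b]$. It is connected, because all intervals $[1,b]$ and $[a,T]$ are runs.

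For any interval $[a,b]\subseteq[1,T]$ and $t\in[a,b]$, let
\[
U_t=\min\{C,\ S+(t-a)V,\ S+(b-t)V\},
\]
where the second term is omitted if $a=1$ and the third if $b=T$. Let $X_{ab}$ be the set of $p\in\R^T$ that vanish outside $[a,b]$ and satisfy
\[
0\le p_t\le U_t\quad(a\le t\le b),\qquad |p_{t+1}-p_t|\le V\quad(a\le t<b).
\]
A \emph{schedule on the run $[a,b]$} is a point with $p\in X_{ab}$, $u_a=w_b=1$, and all other entries of $u$ and $w$ zero. The points of $P$ are exactly the sums of schedules whose intervals $[a,b+\ell]$ are pairwise disjoint.

Let $K$ be the polyhedral cone generated by the schedules. It has full dimension $3T-1$, since the run graph is connected and $\dim X_{1T}=T$. Let $\Lambda(y,u)$ be the set of weights $\lambda\ge0$ on the runs with
\[
\textstyle\sum_b\lambda_{ab}=u_a\ \text{ for all }a,\qquad \sum_a\lambda_{ab}=w_b\ \text{ for all }b,
\]
and let $B=\{(y,u):\Lambda(y,u)\ne\emptyset\}$. The fiber of $K$ over $(y,u)$ is
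\[
K(y,u)=\bigcup_{\lambda\in\Lambda(y,u)}\ \sum_{[a,b]}\lambda_{ab}X_{ab}.
\]

\begin{proposition}\label{prop:cone}
(i) The cone $B$ is described by \eqref{up}, \eqref{logic} and $u_t\ge0$ for $t\in[2,T]$.

(ii) $\conv(P)$ is the set of points of $K$ that satisfy \eqref{down}.
\end{proposition}
\begin{proof}
(i) Every schedule satisfies these inequalities. Conversely, assume that they hold, and put $z_t=y_t-\sum_{i=\max\{2,t-L+1\}}^tu_i$. For $t\le L$ we have $z_t-z_{t+1}=w_t\ge0$. Together with \eqref{up}, this gives $z_t\ge0$ for all $t$. In particular $u_1\ge0$ and $w_T\ge0$. For $b<T$,
\[
\sum_{a:\,r(a)\le b}u_a-\sum_{b'\le b}w_{b'}=z_{b+1}\ge0 .
\]
The neighborhoods of the end nodes increase with $b$, so these are Hall's conditions for $\Lambda(y,u)\neq\emptyset$.

(ii) One inclusion is clear. For the other, write a point of $K$ as a combination of schedules, one for each run, with weights $\lambda_{ab}\ge0$. Then \eqref{down} reads
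\[
\sum\{\lambda_{ab}:t\in[a,b+\ell]\}\le1,\qquad t\in[\ell+1,T].
\]
Each column of this system is a nonempty block of consecutive ones, so the matrix is totally unimodular and $\lambda$ is a convex combination of $0/1$ solutions. If $[a,b+\ell]$ and $[a',b'+\ell]$ intersect, then both contain $\max\{a,a',\ell+1\}$. Hence each $0/1$ solution selects schedules whose sum lies in $P$.
\end{proof}

Thus $\ell$ enters only through \eqref{down}, as observed for $T=3$ in \cite{PG16}. Since \eqref{down} is strict at the origin, every facet of $K$ gives a facet of $\conv(P)$.

For $A\subseteq[0,T]$, define
\[
d_A(p)=\sum_{\tau\in A}(p_{\tau+1}-p_\tau)=\sum_{t=1}^Tc^A_tp_t,\qquad\text{where } c_t^A=\one_A(t-1)-\one_A(t).
\]
The vectors $c^A$ are exactly the alternating vectors. Put
\[
f_A(a,b)=\max_{p\in X_{ab}}d_A(p),\qquad
\Phi_A(y,u)=\max_{\lambda\in\Lambda(y,u)}\sum\lambda_{ab}f_A(a,b).
\]
A \emph{chain} will mean a maximal chain of subsets of $[0,T]$.

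\begin{proposition}\label{prop:chain}
(i) For every $\lambda\ge0$,
\[
\textstyle\sum\lambda_{ab}X_{ab}=\{p: d_A(p)\le\sum\lambda_{ab}f_A(a,b)\text{ for all }A\}.
\]
(ii) Let $(y,u)\in B$. Suppose that for every chain $\cA$, a single $\lambda\in\Lambda(y,u)$ attains $\Phi_A(y,u)$ for all $A\in\cA$. Then $K(y,u)=\{p:d_A(p)\le\Phi_A(y,u)\text{ for all }A\}$.
\end{proposition}
\begin{proof}
The constraints of $X_{ab}$ bound single coordinates or differences of consecutive coordinates. So every edge of $X_{ab}$ is parallel to some $\one_{[i,j]}$. Fix a chain $\cA$. The numbers $d_A(\one_{[i,j]})=\one_A(i-1)-\one_A(j)$, $A\in\cA$, are all nonnegative or all nonpositive. Let $v^{ab}$ be a vertex of $X_{ab}$ maximizing $\sum_{A\in\cA}d_A$. No edge leaving $v^{ab}$ increases this sum, so none increases any of its terms. Hence $v^{ab}$ maximizes every $d_A$ with $A\in\cA$.

Given $c\in\R^T$, choose $\gamma_0,\dots,\gamma_T\ge0$ with $c_t=\gamma_{t-1}-\gamma_t$. The superlevel sets of $\gamma$ give a representation $c=\sum_{A\in\cA}\mu_Ac^A$ with $\mu\ge0$, for some chain $\cA$. Take the given $\lambda$ in (i), and the $\lambda$ associated with $\cA$ in (ii). Every $p$ in the right-hand set then satisfies
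\[
c\cdot p\le\sum_{A\in\cA}\mu_A\sum\lambda_{ab}f_A(a,b)=c\cdot\sum\lambda_{ab}v^{ab}.
\]
The point $\sum\lambda_{ab}v^{ab}$ belongs to the left-hand set, which is a polytope. As $c$ is arbitrary, $p$ belongs to it too. The reverse inclusions are immediate.
\end{proof}

The numbers $f_A(a,b)$ come from a simple recursion. Write $v^+=\max\{v,0\}$ and $v^-=\max\{-v,0\}$. Given $\theta_a$ with $0\le\theta_a\le U_a$, define a \emph{walk} on $[a,b]$ by
\begin{equation}\label{walk}
\theta_{t+1}=\begin{cases}\min\{\theta_t+V,\ U_{t+1}\},&t\in A,\\ (\theta_t-V)^+,&t\notin A.\end{cases}
\end{equation}

\begin{proposition}\label{prop:walk}
The walk lies in $X_{ab}$. If $a-1\in A$, it maximizes $d_A$ among the $p\in X_{ab}$ with $p_a\le\theta_a$. If $a-1\notin A$, it does so among those with $p_a\ge\theta_a$. In particular, $f_A(a,b)=d_A(\theta)$ for the walk with $\theta_a=U_a\one_A(a-1)$.
\end{proposition}
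\begin{proof}
Feasibility follows from $|U_{t+1}-U_t|\le V$. Let $p\in X_{ab}$ and $\delta=p-\theta$. Put $I_t=\delta_t^+$ if $t-1\in A$, and $I_t=\delta_t^-$ otherwise. Put $O_t=\delta_t^+$ if $t\in A$, and $O_t=\delta_t^-$ otherwise. Then $c_t^A\delta_t=I_t-O_t$.

Let $a\le t<b$. If $t\in A$, then \eqref{walk} gives $\delta_{t+1}\le\delta_t$ or $\delta_{t+1}\le0$. If $t\notin A$, it gives $\delta_{t+1}\ge\delta_t$ or $\delta_{t+1}\ge0$. In both cases $I_{t+1}\le O_t$. Summing yields $d_A(p)-d_A(\theta)\le I_a-O_b\le I_a$, and $I_a=0$ under the stated conditions.
\end{proof}

Let $\cT$ be a spanning tree of the run graph, viewed as a set of $2T-1$ runs. There are unique numbers $\alpha_a,\beta_b$ with
\[
\alpha_1=0,\qquad \alpha_a+\beta_b=f_A(a,b)\quad\text{for all }[a,b]\in\cT .
\]
The \emph{tree inequality} of $(A,\cT)$ is $d_A(p)\le\sum\alpha_au_a+\sum\beta_bw_b$. In the original variables it reads
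\begin{equation}\label{tree}
\sum_{t=1}^Tc^A_t(x_t-\Cl y_t)\ \le\ \sum_{a=2}^T\alpha_au_a+\sum_{b=1}^{T-1}\beta_b(y_b-y_{b+1}+u_{b+1})+\beta_Ty_T .
\end{equation}
It is valid for $K$ if and only if
\begin{equation}\label{dual}
\alpha_a+\beta_b\ge f_A(a,b)\quad\text{for every run }[a,b].
\end{equation}

\subsection{Convex Hull for Case 1}

Two runs $[a,b]$ and $[a',b']$ \emph{cross} if $a<a'$, $b<b'$ and $r(a')\le b$. In that case $[a,b']$ and $[a',b]$ are also runs. A family of runs is \emph{nested} if no two of its members cross, and $\lambda$ is nested if its support is. A \emph{nested tree} is a nested spanning tree of the run graph.

\begin{proposition}\label{prop:nested}
For each $(y,u)\in B$, exactly one $\lambda\in\Lambda(y,u)$ is nested. Every nested family of runs is contained in a nested tree.
\end{proposition}
\begin{proof}
Moving weight $\epsilon$ from crossing runs $[a,b],[a',b']$ to $[a,b'],[a',b]$ preserves $u$ and $w$. It increases $\sum\lambda_{ab}(b-a)^2$ by $2\epsilon(a'-a)(b'-b)$. So a maximizer of this sum is nested.

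For uniqueness, let $\lambda\ne0$ be nested. Let $b$ be the smallest index with $w_b>0$, and let $a$ be the largest index with $u_a>0$ and $r(a)\le b$. If $\lambda_{ab}<\min\{u_a,w_b\}$, then the support contains runs $[a'',b]$ and $[a,b'']$ with $a''<a$ and $b''>b$, and these cross. Hence
\begin{equation}\label{lifo}
\lambda_{ab}=\min\{u_a,w_b\}.
\end{equation}
Subtract this amount from $u_a$ and $w_b$ and repeat. This determines $\lambda$ in at most $2T-1$ steps.

A nested family contains no cycle, since perturbing positive weights around a cycle would contradict uniqueness. If the support of $\lambda$ does not connect all $2T$ nodes, then $(y,u)$ lies on one of finitely many hyperplanes. Thus the closed cones generated by the nested trees cover a dense subset of $B$, and hence all of $B$. Now put positive weights on a given nested family. The resulting $(y,u)$ lies in the cone of some nested tree. By uniqueness, that tree contains the family.
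\end{proof}

Rule \eqref{lifo} is a last-in, first-out rule: each shut-down is assigned to the most recent start-up whose minimum-up time has elapsed. In Case 1 this assignment is optimal for all $A$ at once.

\begin{proposition}\label{prop:valid}
Let $S\le V$. For every $(y,u)\in B$, the nested $\lambda\in\Lambda(y,u)$ attains $\Phi_A(y,u)$ for all $A$. For every $A$ and every nested tree $\cT$, inequality \eqref{tree} is valid for $K$.
\end{proposition}
\begin{proof}
Let $[a,b]$ and $[a',b']$ cross, and take $p\in X_{ab}$ and $q\in X_{a'b'}$. Since $S\le V$, both vectors change by at most $V$ between any two consecutive periods of $[1,T]$, including at start-up and shut-down. The same is then true of their coordinatewise maximum $p\vee q$ and minimum $p\wedge q$.

The maximum is supported on $[a,b']$, equals $p_a$ at $a$, and equals $q_{b'}$ at $b'$. The minimum is supported on $[a',b]$ and is at most $S$ at both ends. So $p\vee q\in X_{ab'}$ and $p\wedge q\in X_{a'b}$. Their sum is $p+q$, and therefore
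\[
f_A(a,b)+f_A(a',b')\le f_A(a,b')+f_A(a',b).
\]
Among the weights attaining $\Phi_A(y,u)$, one that maximizes $\sum\lambda_{ab}(b-a)^2$ is consequently nested. This proves the first claim.

For the second, put positive weights on $\cT$. They are optimal for the transportation problem defining $\Phi_A$ at the corresponding $(y,u)$. By complementary slackness, an optimal dual solution satisfies \eqref{dual} with equality on $\cT$. After shifting it so that $\alpha_1=0$, it is the pair $(\alpha,\beta)$ in \eqref{tree}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Vu\le\Cl+V$. Then $\conv(P)$ is the set of $(x,y,u)\in\R^{3T-1}$ satisfying \eqref{up}--\eqref{logic}, $u_t\ge0$ for $t\in[2,T]$, and the tree inequalities \eqref{tree} for all $A\subseteq[0,T]$ and all nested trees $\cT$.
\end{theorem}
\begin{proof}
The inequalities are valid by Proposition~\ref{prop:valid}. Suppose that a point satisfies them. Then $(y,u)\in B$ by Proposition~\ref{prop:cone}(i). Let $\lambda\in\Lambda(y,u)$ be nested, and let $\cT$ be a nested tree containing its support. For every $A$, the right-hand side of \eqref{tree} for $(A,\cT)$ equals
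\[
\sum\lambda_{ab}(\alpha_a+\beta_b)=\sum\lambda_{ab}f_A(a,b).
\]
By Proposition~\ref{prop:chain}(i), $p\in\sum\lambda_{ab}X_{ab}$. So the point lies in $K$, and Proposition~\ref{prop:cone}(ii) completes the proof.
\end{proof}

The same two propositions show that, in Case 1,
\begin{equation}\label{fiber}
K(y,u)=\sum\lambda_{ab}X_{ab}\quad\text{for the nested }\lambda\in\Lambda(y,u).
\end{equation}

\begin{remark}
For $T=3$ and $L=2$, the run graph is itself a nested tree. Take $A=\{0,2\}$ and $C\ge S+V$. The values of $f_A$ on $[1,1]$, $[1,2]$, $[1,3]$, $[2,3]$, $[3,3]$ are $S$, $V$, $C+V$, $V$, $S$. Then \eqref{tree} becomes
\[
x_1-x_2+x_3\le\Vu y_1-(\Vu-V)y_2+\Cu y_3-(\Cu-\Vu)(u_2+u_3),
\]
which is the three-variable inequality of \cite[Proposition 1]{PG16}.
\end{remark}

\begin{remark}
The proof does not use the symmetry of the ramp rates. It applies to ramp-up and ramp-down rates $V^+,V^-$ and start-up and shut-down limits $S^+\le V^+$, $S^-\le V^-$, with the corresponding changes in $U_t$, $X_{ab}$ and \eqref{walk}. Taking $V^-=S^-=C$, or $V^+=S^+=C$, covers the one-directional polytopes of \cite{PG17}.
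\end{remark}

The projection of $P$ onto $(x,y)$ is the single-binary set studied in \cite{TPL}.

\begin{corollary}\label{cor:onebin}
Let $\Vu\le\Cl+V$. The convex hull of the projection of $P$ onto $(x,y)$ is described by the inequalities obtained from \eqref{up}, \eqref{down}, and \eqref{tree} for nested trees, on replacing each $u_t$, $t\ge2$, independently by $0$ or by $y_t-y_{t-1}$.
\end{corollary}
\begin{proof}
The coefficient of $u_t$ on the right of \eqref{tree} is $\alpha_t+\beta_{t-1}$. Choose runs $[a,t-1]$ and $[t,b]$ in $\cT$. Since $S\le V$, we have $X_{a,t-1}+X_{tb}\subseteq X_{ab}$. With \eqref{dual}, this gives
\[
\alpha_a+\beta_b\ge f_A(a,b)\ge f_A(a,t-1)+f_A(t,b)=\alpha_a+\beta_{t-1}+\alpha_t+\beta_b .
\]
So $\alpha_t+\beta_{t-1}\le0$, and decreasing $u_t$ preserves \eqref{up}, \eqref{down} and \eqref{tree}. A point $(x,y)$ is therefore in the projection exactly when these hold with $u_t=\max\{0,y_t-y_{t-1}\}$. By the same monotonicity, this is equivalent to the stated system.
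\end{proof}

\subsection{Convex Hull for Case 2}

When $S>V$, the nested assignment need not be optimal. In Case 2, however, one assignment still serves all the members of a chain.

\begin{proposition}\label{prop:case2}
Let $S=C\le4V$, let $(y,u)\in B$ be rational, and let $\cA$ be a chain. Then a single $\lambda\in\Lambda(y,u)$ attains $\Phi_A(y,u)$ for all $A\in\cA$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:case2}.
\end{proof}

\begin{theorem}\label{thm:case2}
Let $\Vu=\Cu\le\Cl+4V$. Then $\conv(P)$ is described by \eqref{up}--\eqref{logic}, $u_t\ge0$ for $t\in[2,T]$, and the tree inequalities \eqref{tree} for all $A$ and all spanning trees $\cT$ for which \eqref{dual} holds.
\end{theorem}
\begin{proof}
By linear programming duality, $\Phi_A$ is the minimum on $B$ of the right-hand sides of these tree inequalities for $A$. Thus the listed inequalities other than \eqref{down} define the polyhedron
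\[
K'=\{(p,y,u):(y,u)\in B,\ d_A(p)\le\Phi_A(y,u)\text{ for all }A\},
\]
which contains $K$. By Propositions~\ref{prop:chain}(ii) and~\ref{prop:case2}, every rational point of $K'$ lies in $K$. Such points are dense in the full-dimensional polyhedron $K'$, so $K'=K$. Now apply Proposition~\ref{prop:cone}(ii).
\end{proof}

\section{Facet-Defining Inequalities}\label{sec:facets}

\subsection{Alternating Facets and Their Separation}

Throughout this subsection, $S\le V$. Let $\emptyset\ne A\subsetneq[0,T]$, and let $\cT$ be a nested tree. Let $F_{ab}$ be the face of $X_{ab}$ on which $d_A$ is maximized. Define a graph $G(A,\cT)$ on $[0,T]$ by joining $i-1$ to $j$ whenever $\one_{[i,j]}$ is parallel to $F_{ab}$ for some $[a,b]\in\cT$. No edge joins $A$ to its complement, so there are at least two components.

\begin{proposition}\label{prop:facet}
If $G(A,\cT)$ has exactly two components, then \eqref{tree} defines a facet of $\conv(P)$. Every facet of $\conv(P)$ involving $x$ arises in this way.
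\end{proposition}
\begin{proof}
The vector of increments of $\one_{[i,j]}$ is the signed incidence vector of the edge $\{i-1,j\}$. So if $G(A,\cT)$ has $k$ components, then for positive weights $\lambda$ on $\cT$ the sum $\sum\lambda_{ab}F_{ab}$ has dimension $T+1-k$. All its points satisfy \eqref{tree} with equality. As $\lambda$ varies, $(y,u)$ covers an open subset of $\R^{2T-1}$. For $k=2$ we obtain a face of $K$ of dimension $3T-2$.

Conversely, by Theorem~\ref{thm:main}, a facet involving $x$ is a facet of $K$ defined by some $(A,\cT')$. Its projection onto $(y,u)$ has full dimension. Choose a point of its relative interior whose $(y,u)$ lies in the interior of the cone of a nested tree $\cT$. Near this $(y,u)$, the right-hand sides for $(A,\cT')$ and $(A,\cT)$ both equal $\Phi_A$, so the two inequalities coincide. By \eqref{fiber}, the fiber of the facet is $\sum\lambda_{ab}F_{ab}$. This fiber has dimension $T-1$, so $k=2$.
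\end{proof}

\begin{remark}
Let $0<S\le V$ and $C>2V$, and let $T\ge5$ be odd. Take $A=\{1\}\cup\{2,4,\dots,T-1\}$, so that
\[
d_A(p)=-p_1+p_3-p_4+p_5-\dots+p_T .
\]
Let $\cT$ consist of all runs $[1,b]$ and all runs $[a,r(a)]$ with $a\ge2$. This is a nested tree. The point $(0,V,2V,V,2V,\dots,2V)$ of $F_{1T}$ can be raised slightly on $[\tau+1,T]$ for each $\tau=0,3,5,\dots,T-2$ without leaving $F_{1T}$. This connects the complement of $A$. The point $(0,V/2,V,0,\dots,V,0)$ of $F_{1,T-1}$ can be raised on $\{2\}$, and on $[3,j]$ for each even $j\in[4,T-1]$. This connects $A$. We obtain a facet with $T-1$ continuous variables, for every $L$ and $\ell$. So no families with a bounded number of continuous variables can describe $\conv(P)$.
\end{remark}

\noindent\textbf{Separation.} Let $(\hat p,\hat y,\hat u)$ be given with $(\hat y,\hat u)\in B$. Compute the nested $\lambda$ by \eqref{lifo}, and build the following network.
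\begin{itemize}
\item[(i)] There is a \emph{hub} node $\tau$ for each $\tau\in[0,T]$.
\item[(ii)] For each run with $\lambda_{ab}>0$, there are \emph{path} nodes $(a,b,\tau)$, $\tau\in[a-1,b]$. For $t\in[a,b]$, an arc from $(a,b,t-1)$ to $(a,b,t)$ has capacity $\lambda_{ab}U_t$.
\item[(iii)] Hub $\tau$ is joined to $(a,b,\tau)$ in both directions. The capacity is $\lambda_{ab}V$ if $a\le\tau<b$, and infinite if $\tau\in\{a-1,b\}$.
\end{itemize}

\begin{proposition}
A most violated inequality of Theorem~\ref{thm:main} of the form \eqref{tree}, if there is one, can be found by one minimum cut computation on a network with $O(T^2)$ nodes and arcs, and $O(T^3)$ further operations.
\end{proposition}
\begin{proof}
In a flow that is conserved at the path nodes, the arcs (ii) of each run carry a vector $p^{ab}\in\lambda_{ab}X_{ab}$, and every such choice of vectors occurs. The net outflow of hub $\tau$ is $p_{\tau+1}-p_\tau$, where $p=\sum p^{ab}$. So the maximum flow from the hubs in $A$ to the other hubs is $\Phi_A(\hat y,\hat u)$. By the max-flow min-cut theorem, this is the least capacity leaving a node set whose set of hubs is $A$.

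It follows that $\max_A\{d_A(\hat p)-\Phi_A(\hat y,\hat u)\}$ is the maximum, over node sets $Z$, of the sum of $\hat p_{\tau+1}-\hat p_\tau$ over the hubs $\tau\in Z$ minus the capacity leaving $Z$. This is a minimum cut problem. Given an optimal $A$, extend the support of $\lambda$ greedily to a maximal nested family. By Proposition~\ref{prop:nested} this is a nested tree, and its right-hand side at $(\hat y,\hat u)$ is $\Phi_A(\hat y,\hat u)$. The coefficients follow from Proposition~\ref{prop:walk}.
\end{proof}

\subsection{Non-Alternating Facets}

Non-alternating facets occur for $T=3$, $L=1$ and $V<S<C-V$; see \cite{LR} and \cite{PG16}. The next theorem locates the exact boundary, for every minimum-up time.

\begin{theorem}\label{thm:sharp}
Let $T\ge L+5$. All facets of $\conv(P)$ are alternating if and only if the parameters are in Case 1 or Case 2. In Case 3 there is a facet whose vector $c$ of $x$-coefficients satisfies
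\[
\frac{c_1}{c_2}=-\frac{C-S}{C-V}\quad\text{if }V<S<C,\qquad\qquad
\frac{c_3}{c_1}=-\frac{C-4V}{C-3V}\quad\text{if }S=C>4V .
\]
\end{theorem}
\begin{proof}
Cases 1 and 2 are covered by Theorems~\ref{thm:main} and~\ref{thm:case2}. Both displayed ratios lie strictly between $-1$ and $0$, so the corresponding facets are not alternating. They are constructed in Appendix~\ref{app:sharp}.
\end{proof}

One might hope that, for a fixed generator, finitely many further coefficient ratios would suffice in Case 3. This fails in general.

\begin{theorem}\label{thm:exp}
Let $3V<S\le C-V$, and put $\sigma=S/V-2$. Let $j_1,\dots,j_m$ be integers with $1\le j_i<\sigma$. For all sufficiently large $T$, there are periods $t_1<\dots<t_m$ and a facet of $\conv(P)$ whose $x$-coefficients satisfy
\[
c_{t_1}>0,\qquad c_{t_{i+1}}=\frac{j_i}{\sigma}\,c_{t_i}\quad(1\le i<m).
\]
If all $j_i=1$, then $T\ge m(L+4)+5$ suffices.
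\end{theorem}
\begin{proof}
See Appendix~\ref{app:exp}.
\end{proof}

Taking all $j_i=1$ gives a facet with two nonzero $x$-coefficients in the ratio $\sigma^{\lfloor (T-5)/(L+4)\rfloor-1}$. Moreover, let $n_1>\dots>n_m$ be any positive integers. Take $\sigma\ge2$ to be a common multiple of them, $j_i=\sigma n_{i+1}/n_i$ for $i<m$, and $j_m=1$. Then, up to scaling, $n_1,\dots,n_m$ occur as $x$-coefficients of a single facet for a generator with integer data.

\section{Conclusion}\label{sec:concl}

For $\Vu\le\Cl+V$, we have described $\conv(P)$ for every horizon by one explicit family of inequalities, with a facet criterion and a minimum cut separation algorithm. Inequalities of the same form describe the convex hull when $\Vu=\Cu\le\Cl+4V$, and for no other parameters once $T\ge L+5$. We do not give a complete description in Case 3. Theorem~\ref{thm:exp} shows that any such description must allow exponentially large coefficient ratios. We have not tested the inequalities computationally.

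\appendix

\section{Proof of Proposition~\ref{prop:case2}}\label{app:case2}

All sets $A$ in this proof belong to the fixed chain $\cA$. Since $S=C$, we have $U_t=C$ on every interval. Let $\theta^A_a(t)$, $t\in[a,T]$, be the walk \eqref{walk} started at $\theta^A_a(a)=C\one_A(a-1)$. By Proposition~\ref{prop:walk}, $f_A(a,b)=\sum_{t=a}^bc_t^A\theta_a^A(t)$ for every interval $[a,b]$. We set $f_A(b+1,b)=0$. Enlarging $A$ or raising the initial value can only raise a walk.

\medskip\noindent\textbf{Step 1: walks merge.}
Let $a\le b<T$. Say that $a$ \emph{merges at $b$ for $A$} if
\[
\theta^A_a(t)=\theta^A_{b+1}(t)\ \text{ for all }t\ge b+2,\qquad c^A_{b+1}\theta^A_a(b+1)=c^A_{b+1}\theta^A_{b+1}(b+1).
\]
Call $a$ \emph{low at $b$} if it merges for every $A\not\ni b$, and \emph{high at $b$} if it merges for every $A\ni b$. We claim that $a$ is low or high.

Let $A^*$ be the largest member of $\cA$ not containing $b$, and let $\pi=\theta_a^{A^*}(b)$. Then $\theta_a^A(b)\le\pi$ when $b\notin A$, and $\theta_a^A(b)\ge\pi$ when $b\in A$. Also, $\pi$ lies in $V\Z$ or in $C+V\Z$. If $\pi\le V$, then both walks equal $0$ at $b+1$ for every $A\not\ni b$, so $a$ is low. If $\pi\ge C-V$, then $a$ is high in the same way.

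In the remaining case, $C\le4V$ forces $\pi\in\{2V,C-2V\}$, and hence $C-2V\le\pi\le2V$. There are two possibilities.
\begin{itemize}
\item If $b+1\notin A^*$, then every $A\not\ni b$ also omits $b+1$. For these sets $c^A_{b+1}=0$, and both walks equal $0$ at $b+2$ (if $b+2\le T$). So $a$ is low.
\item If $b+1\in A^*$, then every $A\ni b$ also contains $b+1$. For these sets $c^A_{b+1}=0$, and both walks equal $C$ at $b+2$ (if $b+2\le T$). So $a$ is high.
\end{itemize}

\noindent\textbf{Step 2: the loss from staying online.}
Fix $b<T$. For $a\le b+1$ and $b'\ge b$, define
\[
\Delta_A(a,b')=f_A(a,b)+f_A(b+1,b')-f_A(a,b').
\]
This is nonnegative, because a vector of $X_{ab'}$ can be split after period $b$. It vanishes if $a=b+1$ or $b'=b$. Otherwise,
\[
\Delta_A(a,b')=\sum_{t=b+1}^{b'}c^A_t\bigl(\theta^A_{b+1}(t)-\theta^A_a(t)\bigr).
\]
Assign each $a\le b$ to one class, low or high, in accordance with Step 1. Assign $a=b+1$ to either class. The following three facts hold.

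\emph{(a) If $a$ is low, then $\Delta_A(a,\cdot)=0$ for all $A\not\ni b$. If $a$ is high, then $\Delta_A(a,\cdot)=0$ for all $A\ni b$.} This follows from the definition of merging.

\emph{(b) For $a,a'$ in the same class, the functions $(A,b')\mapsto\Delta_A(a,b')$ and $(A,b')\mapsto\Delta_A(a',b')$ are comparable pointwise.} We may assume $a<a'\le b$. Apply Step 1 to $a$ at $a'-1$. Suppose that $a$ is low there. For $A\not\ni a'-1$, the walks from $a$ and $a'$ agree from period $a'+1$ on. For $A\ni a'-1$, the walk from $a'$ starts at $C$ and stays at or above the other. Thus $\theta_a^A(b+1)\le\theta_{a'}^A(b+1)$ for every $A$. If $a$ is high at $a'-1$, the reverse inequality holds for every $A$.

By Proposition~\ref{prop:walk} applied to $[b+1,b']$, the value $\Delta_A(a,b')$ is a nonincreasing function of $\theta_a^A(b+1)$ when $b\in A$, and a nondecreasing function of it when $b\notin A$. By (a), only one of these two kinds of sets contributes within a class. This proves (b).

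\emph{(c) If $a$ is low, $a'$ is high and $b'\ge b$, then either $\Delta_A(a,b')=0$ for all $A$, or $\Delta_A(a',b')=0$ for all $A$.} Reverse time by $t\mapsto T+1-t$. This replaces $d_A$ by $d_{\tilde A}$, where $\tilde A=\{T-\tau:\tau\notin A\}$, and it maps chains to chains. Fact (a) for the reversed problem says that $\Delta_A(\cdot,b')$ vanishes for all $A\ni b$, or for all $A\not\ni b$. Combining this with (a) gives (c).

\medskip\noindent\textbf{Step 3: induction.}
After scaling, $u$ and $w$ are integral, and the transportation problems become assignment problems. We treat a slightly more general \emph{instance}. It has $n$ starts $a_i$, each with a release time $r_i\ge a_i-1$, and $n$ ends in $[1,T]$; repetitions are allowed. Start $a_i$ may be assigned to an end $b\ge r_i$, with value $f_A(a_i,b)$. We show by induction on $n$ that every feasible instance has an assignment that is optimal for all $A\in\cA$.

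The case $n=0$ is trivial. Let $b$ be the earliest end. If $b=T$, all assignments have the same value. Otherwise, let $R$ be the collection of starts with release time at most $b$. A member $a$ of $R$ can take any end $b'$, with value
\[
f_A(a,b)+f_A(b+1,b')-\Delta_A(a,b').
\]
By (b), each class meeting $R$ has a \emph{leader} in $R$ whose function $\Delta$ is pointwise largest. Suppose that $a$ takes $b$ while the leader $a^*$ of its class takes $b'$. Exchanging their ends changes the total value by $\Delta_A(a^*,b')-\Delta_A(a,b')\ge0$. So for every $A$, some optimal assignment gives $b$ to a leader.

If only one class meets $R$, assign its leader to $b$ and apply induction to the rest.

Otherwise, let $a^0$ and $a^1$ be the two leaders. Delete them and one copy of $b$, and add a start $b+1$ with release time $b$. Consider an optimal assignment for $A$ in which one leader takes $b$ and the other takes some $b'$. Give $b'$ to the new start. This shows that the new instance is feasible and, since $\Delta\ge0$, that
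\[
\mathrm{OPT}_A(\text{old})\le\mathrm{OPT}_A(\text{new})+f_A(a^0,b)+f_A(a^1,b).
\]
By induction, the new instance has an assignment optimal for all $A$. Let $b'$ be the end taken by the new start. By (c), one leader has $\Delta_A(\cdot,b')=0$ for all $A$. Give $b'$ to that leader and $b$ to the other. The resulting assignment attains the displayed upper bound for every $A$. \qed

\section{Proofs of the Results on Non-Alternating Facets}

A valid homogeneous inequality for $K$ has the form $c\cdot p\le\sum\alpha_au_a+\sum\beta_bw_b$. It is a nonnegative combination of facet-defining inequalities of $K$. Call a schedule \emph{tight} if it satisfies the given inequality with equality. Each facet used in the combination contains all tight schedules. Writing $c'$ for the vector of $p$-coefficients of such a facet, we obtain two rules.
\begin{itemize}
\item[(R1)] If two tight schedules on the same run differ by a nonzero multiple of $\one_{[i,j]}$, then $\sum_{t=i}^jc'_t=0$.
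\item[(R2)] If $p^{ab},p^{ab'},p^{a'b},p^{a'b'}$ are tight schedules on the indicated runs, then
\[
c'\cdot(p^{ab}+p^{a'b'}-p^{ab'}-p^{a'b})=0 .
\]
\end{itemize}
If $c_t>0$, then at least one of these facets has $c'_t>0$. The vector $c'$ is also its vector of $x$-coefficients. Below, $\epsilon>0$ is sufficiently small.

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

In each case we choose $c$ and four runs, with two starts and two ends. The maxima $M_{ab}$ of $c\cdot p$ over $X_{ab}$ will satisfy $M_{ab}+M_{a'b'}=M_{ab'}+M_{a'b}$. We can then choose $\alpha_a,\alpha_{a'},\beta_b,\beta_{b'}$ so that the maximizers on all four runs are tight. Taking all other entries of $\alpha$ and $\beta$ large makes the inequality valid.

\medskip\noindent\textbf{The case $V<S<C$.}
Let $n=2q+2$ be the smallest even integer with $n\ge L+2$, and let $\omega=(C-S)/(C-V)$. Put $c_1=-\omega$, $c_t=(-1)^t$ for $t\in[2,n]$, and $c_t=0$ for $t>n$. We use the starts $1,2$ and the ends $n-1,T$.
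\begin{itemize}
\item On $[1,n-1]$ and $[2,n-1]$, we have $c\cdot p=-\omega p_1+\sum_{i=1}^q(p_{2i}-p_{2i+1})\le qV$. On both runs this is attained by the same vector, equal to $V$ at the even periods of $[2,n-1]$ and to $0$ elsewhere.
\item On $[2,T]$, we have $c\cdot p=p_2+\sum_{i=1}^q(p_{2i+2}-p_{2i+1})\le S+qV$. This is attained by $p_t=S-V$ for odd $t<n$ and $p_t=S$ at the other periods of the run.
\item On $[1,T]$, we have
\[
c\cdot p=\omega(p_2-p_1)+(1-\omega)p_2+\sum_{i=1}^q(p_{2i+2}-p_{2i+1})\le\omega V+(1-\omega)C+qV=S+qV .
\]
This is attained by $p_t=C-V$ for odd $t<n$ and $p_t=C$ otherwise.
\end{itemize}
The four maxima satisfy the required identity. Choose a facet with $c'_2>0$. The schedule on $[2,T]$ stays feasible and tight when raised by $\epsilon$ on $[3,T]$, so $\sum_{t\ge3}c'_t=0$ by (R1). Then (R2) gives $(C-V)c'_1+(C-S)c'_2=0$, as claimed.

\medskip\noindent\textbf{The case $S=C>4V$.}
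Scale so that $V=1$. Let $n=2q+5$ be the smallest odd integer with $n\ge L+4$. Put $\eta=C-4$ and $D=\eta+1$. Let
\[
(c_1,c_2,c_3,c_4)=(-D,0,\eta,-\eta),\qquad c_t=(-1)^{t+1}D\quad(5\le t\le n),
\]
and $c_t=0$ for $t>n$. We use the starts $1,4$ and the ends $n-1,n$. Write
\[
\Sigma=D\sum_{i=1}^q(p_{2i+3}-p_{2i+4}),\qquad \Sigma'=D\sum_{i=1}^q(p_{2i+5}-p_{2i+4}).
\]
In the table, each maximizer is listed on the periods of its run.
\[
\begin{array}{llll}
\text{run}&c\cdot p&\text{maximum}&\text{maximizer}\\ \hline
{[4,n-1]}&-\eta p_4+\Sigma&qD&(0,1,0,\dots,1,0)\\
{[1,n-1]}&-Dp_1+\eta(p_3-p_4)+\Sigma&\eta+qD&(0,\tfrac12,1,0,\dots,1,0)\\
{[4,n]}&\eta(p_5-p_4)+p_5+\Sigma'&\eta+C+qD&(C-1,C,\dots,C-1,C)\\
{[1,n]}&(p_5-p_1)+\eta(p_3-p_1+p_5-p_4)+\Sigma'&4+3\eta+qD&(0,1,2,3,4,\dots,3,4)
\end{array}
\]
The required identity holds because $4+3\eta=2\eta+C$. Choose a facet with $c'_3>0$. Raising the second schedule by $\epsilon$ at period $2$ gives $c'_2=0$. Raising the fourth by $\epsilon$ on $[1,n]$, which is possible since $C>4$, gives $\sum_{t=1}^nc'_t=0$. Rule (R2) reads
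\[
\tfrac12c'_2+c'_3=(C-4)\sum_{t=4}^nc'_t .
\]
Hence $(C-3)c'_3=-(C-4)c'_1$. \qed

\subsection{Proof of Theorem~\ref{thm:exp}}\label{app:exp}

Scale so that $V=1$. Then $S=\sigma+2$ and $C\ge S+1$.

\medskip\noindent\textbf{A family of valid inequalities.}
A \emph{guide} is a sequence $g_1,\dots,g_s$ of nonnegative integers, with $s\le T$, $g_1=g_s=0$ and $|g_{t+1}-g_t|=1$. \emph{Step $t$} is the passage from period $t$ to period $t+1$. For $t<s$, define
\[
O^g_t(h)=(h-g_t)^\pm,\qquad I^g_{t+1}(h)=(h-g_{t+1})^\pm,
\]
with superscript $+$ if $g$ rises at step $t$ and $-$ if it falls. All other $I^g_t$ and $O^g_t$ are zero. Each $I_t^g-O_t^g$ is affine for $h\ge0$. If $h,h'\ge0$ and $|h'-h|\le1$, then
\begin{equation}\label{step}
I^g_{t+1}(h')\le O^g_t(h),\quad\text{with equality if }O_t^g(h)=0\text{ or }h'-h=g_{t+1}-g_t .
\end{equation}

Given several guides with positive weights, let $I_t$ and $O_t$ be the weighted sums of their functions. Write $I_t(h)-O_t(h)=c_th+\gamma_t$, and let $M_a=\max_{0\le h\le S}I_a(h)$. Note that $I_1=0$. For a schedule on $[a,b]$, summing \eqref{step} gives
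\[
\sum_{t=a}^b(c_tp_t+\gamma_t)\le I_a(p_a)-O_b(p_b)\le M_a .
\]
Therefore
\begin{equation}\label{guide}
c\cdot p+\gamma\cdot y\le\sum_{a}M_au_a
\end{equation}
is valid for $K$. A schedule is tight if $I_a(p_a)=M_a$, $O_b(p_b)=0$, and \eqref{step} is an equality for every guide at every step of the run. Observe that $O^g_t(h)=0$ if $g$ rises at step $t$ and $h\le g_t$, or if $g$ falls at step $t$ and $h\ge g_t$.

\medskip\noindent\textbf{The guides.}
Let $k$ be the least positive integer with $2k-1\ge L$. The main guide $g$ starts at level $0$ in period $1$ and passes through stages $i=1,\dots,m$. In stage $i$ it does the following.
\begin{itemize}
\item It rises until it reaches level $j_i+2$, in period $a_i$.
\item It rises once and falls once, and does this $k$ times in all.
\item It falls $j_i$ more times, reaching level $2$ in period $s_i$.
\end{itemize}
After stage $m$ it falls to $0$. Its values are less than $S+1\le C$. If all $j_i=1$, it occupies $m(2k+2)+5\le m(L+4)+5$ periods.

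The side guide $g^i$ equals $g$ on $[1,a_i-1]$ and equals $g-2$ on $[a_i,s_i]$, where it ends. Thus all guides that have not ended move in parallel, except at the steps $a_i-1$. At step $a_i-1$ they all leave level $j_i+1$; the guide $g^i$ falls and the others rise.

Put $\kappa_1=1$ and $\kappa_{i+1}=\kappa_ij_i/\sigma$. Give $g^i$ the weight $\kappa_i-\kappa_{i+1}>0$, and give $g$ the weight $\kappa_{m+1}$. Then $c_{a_1+1}=1$, and
\[
I_{a_i}(h)=\kappa_{i+1}(h-j_i-2)^++(\kappa_i-\kappa_{i+1})(j_i-h)^+ .
\]
This convex function takes the same value $\kappa_{i+1}(\sigma-j_i)$ at $h=0$ and at $h=S$. So both levels attain $M_{a_i}$.

\medskip\noindent\textbf{Tight schedules.}
Put $b_i=a_i+2k-2$ and $b_i'=a_i+2k$. All remaining guides rise at step $b_i$, and all fall at step $b_i'$. Both $[a_i,b_i]$ and $[a_i,b_i']$ are runs. The following four schedules are feasible and tight:
\[
g^i\text{ on }[1,b_i],\qquad g\text{ on }[1,b_i'],\qquad g^i-j_i\text{ on }[a_i,b_i],\qquad g+\sigma-j_i\text{ on }[a_i,b_i'].
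\]
Indeed, each starts in period $1$, or in period $a_i$ at level $0$ or $S$. At every step it either moves parallel to all remaining guides or leaves the level shared by all of them. It ends at a level at most $S$, either at or below all guides before they rise, or at or above all guides before they fall.

Two kinds of perturbation preserve feasibility and tightness.
\begin{itemize}
\item Raise $g$ by $\epsilon$ on $[\tau+1,b_m']$, where $g$ falls at step $\tau<b_m'$. At step $\tau$ all guides fall, and the schedule is at or above them. At any later step where the guides separate, it is above the falling guide and parallel to the rest.
\item Lower $g^i$ by $\epsilon$ on $[\tau+1,b_i]$, where $\tau=a_i<b_i$, or where $i\ge2$ and $\tau=a_{i-1}-1$. At step $\tau$ we have $O_\tau=0$ along the schedule. The only later step at which the guides can separate is $a_i-1$. There the schedule is parallel to $g^i$ and below the rising guides.
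\end{itemize}

\noindent\textbf{The facet.}
Among the facets that combine to give \eqref{guide}, choose one with $c'_{a_1+1}>0$. Put $\Gamma_\tau=\sum_{t\le\tau}c'_t$ and $\kappa_i'=c'_{a_i+1}$. By (R1) and the first kind of perturbation, $\Gamma_\tau$ has a common value $\Gamma^*$ at all steps $\tau\le b_m'$ at which $g$ falls. In particular,
\[
\Gamma_{b_i'}=\Gamma_{a_i+1}=\Gamma^*,\qquad \Gamma_{a_i}=\Gamma^*-\kappa_i' .
\]
The second kind gives $\Gamma_{b_i}=\Gamma_{a_i}$ and, for $i<m$, $\Gamma_{a_i-1}=\Gamma_{b_{i+1}}=\Gamma^*-\kappa'_{i+1}$. Rule (R2) for the four schedules above gives, for $i<m$,
\[
0=j_i(\Gamma_{b_i}-\Gamma_{a_i-1})+(\sigma-j_i)(\Gamma_{b_i'}-\Gamma_{a_i-1})
=j_i(\kappa'_{i+1}-\kappa_i')+(\sigma-j_i)\kappa'_{i+1}.
\]
Hence $\sigma\kappa'_{i+1}=j_i\kappa'_i$, and the theorem holds with $t_i=a_i+1$. \qed

\end{document}
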